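\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The Percolation Threshold of Scale-Free Networks under the Product Rule Vanishes Exactly for $\lambda\le 7/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the product rule on Chung-Lu scale-free networks have indicated a tricritical degree exponent between 2.3 and 2.4, above which the percolation threshold is positive and the transition is discontinuous. Here, we prove that the threshold vanishes if and only if the exponent $\lambda$ is at most $7/3$. In that range, the giant component grows with the edge density $p$ as $p^{1/(5-2\lambda)}$. This law originates from a feedback in which the giant component makes the rule accept edges between hubs. We also prove that the transition is continuous for every $\lambda>2$, so that there is no tricritical point.
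\end{abstract}

\maketitle

In an Achlioptas process (AP), a network on $N$ vertices evolves by receiving two random candidate edges at each step and keeping one. The product rule (PR) keeps the edge whose ends lie in components with the smaller product of sizes. Achlioptas et al.~\cite{ap} found that this delays the percolation transition (PT) and makes it look discontinuous. Later, da Costa et al.~\cite{dc10} argued for a related rule that the PT is continuous, and Riordan and Warnke~\cite{rw} proved this for every AP with uniformly sampled vertices.

Less is known for scale-free (SF) networks with degree exponent $\lambda$. Cho et al.~\cite{cho} simulated the PR on the Chung-Lu (CL) model~\cite{cl}. They reported that the threshold $p_c$ is zero up to a value $2.3<\lambda_c<2.4$, and that the PT is first-order beyond it. Radicchi and Fortunato~\cite{rf} obtained $\lambda_c\approx2.2$ in the configuration model, with a first-order PT for $\lambda>3$. The closest analytical work is by da Costa et al.~\cite{dc14,dc15}. They treated a different rule, in which each end of an edge is taken from the smaller of two uniformly sampled components, starting from a power-law distribution of component sizes with exponent $\tilde\tau$. Their scaling theory gives a zero threshold for $\tilde\tau<7/3$, with order-parameter exponent $(\tilde\tau-2)/(7-3\tilde\tau)$, and a positive threshold for $\tilde\tau\ge7/3$. In that problem a component is sampled in proportion to the size that the rule sees. In the CL model a hub starts as a single vertex, and the rule cannot recognize it. To our knowledge, neither $\lambda_c$ nor the order of the PT has been derived for this model.

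Here, we solve both problems. Vertex $i$ has a weight $w_i\propto(i+i_0-1)^{-\mu}$, where $0<\mu<1$, $\lambda=1+1/\mu$, and $1\le i_0=o(N)$. This includes the choice of Ref.~\cite{cho}. We normalize the weights to have mean one, call $\pi(A)=N^{-1}\sum_{i\in A}w_i$ the mass of a vertex set $A$, and put $a=\lambda-2$. Comparing sums with integrals gives positive constants $w_0$ and $c_1\le c_2$ such that $w_i\ge w_0$ and
\begin{equation}
c_1x^{-a}\le\pi(w\ge x)\le c_2x^{-a}. \label{tail}
\end{equation}
The upper bound holds for all $x>0$, and the lower bound for each fixed $x\ge1$ once $N$ is large. We use nothing else about the weights.

The two candidates are independent, and each has its ends drawn independently from $\pi$. Loops and existing edges may be either allowed or redrawn. A candidate joining different components of sizes $s$ and $s'$ has score $ss'$. A candidate inside a component has score $0$, as in Ref.~\cite{cho}, or $s^2$; our results hold for both conventions. The candidate with the lower score is added, and a fair coin settles ties. After $pN$ steps, $G(p)$ is the fraction of vertices in the largest component. The threshold $p_c$ is the supremum of the $p$ for which $G(p)\to0$ in probability.

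A rough count, on which the proofs do not rely, shows the mechanism. Hubs of weight about $x$ have mass $x^{-a}$, so each is offered edges to the others at rate $x^{1-a}$. Once the hubs have collected neighbors, such an edge typically wins only if its rival also joins two hubs, which has probability $x^{-2a}$. The resulting rate $x^{1-3a}$ is marginal at $a=1/3$. However, the hubs are unprotected before they have neighbors. Moreover, an edge between them beats any rival that joins a giant component to another component. Thus we ask: {\sl does this count locate $\lambda_c$, and does it describe the transition?}

We obtain the following results, in which ``whp'' means with probability tending to one as $N\to\infty$.

(i) For $2<\lambda\le7/3$, $p_c=0$. There are constants $c,C>0$ such that, for each sufficiently small fixed $p>0$, whp
\begin{equation}
c\,p^{\beta}\le G(p)\le C p^{\beta},\qquad \beta=\frac1{5-2\lambda}. \label{beta}
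\end{equation}

(ii) For $\lambda>7/3$, $p_c>0$. There is a $p_0>0$ at which whp no component has more than $\sqrt{N\ln N}$ vertices.

(iii) For every $\lambda>2$, the PT is continuous. Given $\epsilon,\bar p>0$, there is a $\xi>0$ such that whp $G(p+\xi)-G(p)\le\epsilon$ for all $p\le\bar p$.

Hence $\lambda_c=7/3$, inside the numerical interval of Ref.~\cite{cho}, but the first-order line reported there does not exist for $N\to\infty$. The exponent $\beta$ stays finite at $\lambda_c$, where it equals $3$, and $p_c$ vanishes at $\lambda_c$ itself. Both features differ from those found in Ref.~\cite{dc15}.

Specifically, we describe a component $\cC$ by its size $s$ and its weight $W=N\pi(\cC)$. The bracket $\av{\cdot}$ averages over the components of two independent vertices drawn from $\pi$, and primes refer to the second. We write $F(y)=\pi(s\ge y)$, $T(x)=\pi(W\ge x)$, and $g=\max_\cC\pi(\cC)$. The constants $c,C>0$ may change from line to line and never depend on $N$. We refer to $p$ as time, and keep it bounded.

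By Eq.~(\ref{tail}), any $n$ vertices have mass at most $nx/N+c_2x^{-a}$ for every $x$. Thus $o(N)$ vertices have mass $o(1)$, and a component with mass bounded away from zero has size of order $N$. There is also a $p_*>0$ such that, for $p\le p_*$, the isolated vertices other than any given one have mass at least $1/2$. Likewise, the $O(N)$ loops and existing edges have probability $o(1)$ under $\pi\otimes\pi$. The law of a candidate is therefore at most $2\pi\otimes\pi$, and it is at least $\pi\otimes\pi$ on pairs in different components.

Let $Q(y)$ be the probability that a candidate scores at least $y$. It is nonincreasing in $y$. Pairing a vertex with an isolated one gives
\begin{equation}
Q(y)\ge F(y)/2\qquad(p\le p_*). \label{QF}
\end{equation}
A candidate of score $y$ wins with probability between $Q(y)/2$ and $Q(y)$. So two components merge in the next step with probability $\kappa\,\pi(\cC)\pi(\cC')Q(ss')$, where $2\le\kappa\le8$. We set $\kappa=0$ for $\cC=\cC'$. For an observable $X$, let $\dot X$ be the conditional mean change of $NX$ in one step. If a merger changes $NX$ by $\phi(\cC,\cC')+\phi(\cC',\cC)$, then exactly
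\begin{equation}
\dot X=\av{\kappa\,Q(ss')\,\phi}. \label{drift}
\end{equation}
Suppose that $X$ is nondecreasing, lies in $[0,K]$, and has jumps at most $J$. Writing $\int dp$ for $N^{-1}$ times a sum over steps, $X-X(0)-\int\dot X\,dp$ is a martingale of variance at most $JK$. If $JK\to0$, Doob's inequality gives, whp and uniformly in $p$,
\begin{equation}
X(p)=X(0)+\int_0^p\dot X\,dp'+o(1). \label{mart}
\end{equation}
This extends to stopped processes and to linear combinations.

We also need a weighted form of the forced-merging argument of Refs.~\cite{rw,fl}. Let a set $A$ meet at most $n$ components, and let $0<\epsilon\le\pi(A)$. Except with probability $e^{-n/4}$, after
\begin{equation}
\big\lceil 2n/(\epsilon\,\pi(A))^2\big\rceil \label{force}
\end{equation}
further steps, one component contains a part of $A$ of mass at least $\pi(A)-\epsilon$. Indeed, until that happens, each candidate joins two vertices of $A$ in different components with probability at least $\epsilon\pi(A)$. When both do, the number of components meeting $A$ falls, whichever is kept. It falls fewer than $n$ times, so the Chernoff bound proves the claim. Taking $A=\{W\ge x\}$, $n=NT(x)/x$, and $\epsilon=T(x)/2$, we find for fixed $x\ge1$ that whp
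\begin{equation}
g\ge\frac{T(x)}2\quad\text{after a further time}\quad\frac{8}{x\,T(x)^3}+o(1). \label{seed}
\end{equation}

We begin with $\lambda<7/3$. Since $T(x)\ge c_1x^{-a}$, the time in Eq.~(\ref{seed}) is at most $Cx^{3a-1}$, which vanishes as $x\to\infty$. Consequently,
\begin{equation}
\text{for each }p>0,\ \ g(p)\ge g_0(p)>0\ \text{ whp}, \label{S}
\end{equation}
where $g_0(p)$ does not depend on $N$. Hence $p_c=0$. This argument applies to any rule that keeps one of two candidates, so (ii) shows that the PR attains the smallest possible $\lambda_c$. We next derive Eq.~(\ref{beta}) from Eq.~(\ref{S}) for all $a\le1/3$. The case $a=1/3$ of Eq.~(\ref{S}) is proved last.

The lower bound comes from the feedback of the giant component. Suppose that $g\ge\gamma$ for a small constant $\gamma$, with $p\le p_*$. Then Eq.~(\ref{QF}) gives $Q(N^{2/3})\ge\gamma/2$. Let $H=\{w\ge x\}$, where $c_1x^{-a}=8\gamma$. This set has mass at least $8\gamma$ and at most $CN\gamma^{1+1/a}$ vertices. While its vertices in components smaller than $N^{1/3}$ have mass at least $4\gamma$, each step merges two of these components with probability at least
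\[
[16\gamma^2-o(1)]\,\gamma/2\ge\gamma^3 .
\]
There are at most $|H|$ such mergers. So whp, within time $C\gamma^{1/a-2}$, the components of size at least $N^{1/3}$ acquire mass $4\gamma$. There are at most $N^{2/3}$ of them, and Eq.~(\ref{force}) gives $g\ge2\gamma$ after $o(N)$ more steps.

These doubling times form a geometric series, because $1/a-2>0$. Start from Eq.~(\ref{S}) at time $p/3$. Finitely many doublings give $g\ge\gamma_*=c\,p^{a/(1-2a)}$ by time $2p/3$. Afterwards, both candidates join this component to an isolated vertex with probability at least $\gamma_*^2/4$ per step. Thus whp $G(p)\ge cp\gamma_*^2=c'p^{1/(1-2a)}$, which is the lower bound in Eq.~(\ref{beta}).

For the upper bound, fix $\tau>0$ and an integer $\sigma\ge2$, and write $\hat y=\min(y,\sigma)$. Define
\[
r=\sqrt{s^2+\tau W},\quad X=\av{\hat r}-1,\quad Y=\av{\hat s}-1,
\]
so that $0\le Y\le X$. Both are nondecreasing and bounded. Their jumps are $o(1)$, since only components with $s<\sigma$ contribute to a jump. While $X\le1$, Markov's inequality gives $Q(y)\le2\av{\hat s}^2/\hat y\le8/\hat y$, and hence
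\begin{equation}
Q(ss')\le8/\max(\hat s,\hat s'). \label{Qmax}
\end{equation}
A merger adds $2ss'+s'^2$ and $\tau W'$ to $r^2$. The function $\min(\sqrt{\,\cdot\,},\sigma)$ is concave and $r\ge1$. So the increment of $\hat r$, which is zero unless $r<\sigma$, is at most
\[
2\hat s'\max(s,\hat s')/r+(\hat r'-1).
\]
The function $\phi$ for $X$ is $W$ times this increment. In Eq.~(\ref{drift}), we use $W\le r^2/\tau$ and Eq.~(\ref{Qmax}) for the first term, and $Q(ss')\le Q(s)$ for the second. This gives
\[
\dot X\le C/\tau+8XS,\qquad S=\av{WQ(s)\one_{s<\sigma}},
\]
with an absolute constant $C$. Mergers with isolated vertices alone give $\dot Y\ge S$. Hence $\dot X-\dot Y/2\le C/\tau$ as long as $X\le1/16$. Until $X$ first exceeds $1/16$, Eq.~(\ref{mart}) therefore yields
\begin{equation}
X/2\le X-Y/2\le X(0)+Cp/\tau+o(1). \label{XY}
\end{equation}
By Eq.~(\ref{tail}),
\[
X(0)\le\int_0^\sigma\pi(w\ge y^2/\tau)\,dy\le\frac{c_2\tau^a\sigma^{1-2a}}{1-2a}.
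\]
Given a small $p$, take $\tau$ to be a large multiple of $p$, and $\sigma=\lfloor c\,p^{-a/(1-2a)}\rfloor$ with $c$ small. The right side of Eq.~(\ref{XY}) is then below $1/40$, so whp $X\le1/16$ up to time $p$.

Now consider $\Omega=N^{-1}\sum_\cC s\hat s^2$, which starts at $1$. For this observable, $\phi\le3s\hat s'\max(s,\hat s')\one_{s<\sigma}$. Equations~(\ref{drift}) and (\ref{Qmax}) give $\dot\Omega\le C\av{\hat s}^2\le C$, and so $\Omega(p)-1\le Cp$ whp. The fraction of vertices in components of size at least $\sigma$ is at most $(\Omega-1)/(\sigma^2-1)$. Therefore $G(p)\le Cp/\sigma^2\le C'p^{1/(1-2a)}$, which completes Eq.~(\ref{beta}).

When $\lambda>7/3$, we must control the hubs that have not yet collected neighbors. We do so with a Lyapunov function that includes a term released as they grow. Fix $1/3<\theta<\min(a,1)$, and put $b=1/2+\delta$, $\eta=\delta/4$, and $\theta'=(1+\eta)\theta$. Choose $0<\delta<1/2$ so small that $\theta'<\min(a,1)$ and
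\begin{equation}
b+\delta\le\theta(1+b),\qquad\frac b2+\frac1{1+\theta}<1 . \label{par}
\end{equation}
This is possible because $\theta>1/3$. Define
\begin{align*}
\Phi&=\av{s^b}+\av{W^\theta}+\av{W^\theta s^{-\delta}},\\
D&=\av{W^{1+\theta}s^{-1-\delta}Q(s)}.
\end{align*}
By Eq.~(\ref{tail}), $\Phi(0)\le K-1$ for a constant $K$. We claim that, while $\Phi\le K$ and $p\le p_*$,
\begin{equation}
\dot\Phi\le C_0-\delta D/16 \label{lyap}
\end{equation}
for a constant $C_0$.

Under these conditions, Markov's inequality gives $F(y)\le Ky^{-b}$ and $Q(y)\le2K^2y^{-b}$. An upper bound on $\dot\Phi$ follows from Eq.~(\ref{drift}) with $\phi=\phi_1-\phi_2+\Theta$, where
\begin{align*}
\phi_1&=W[(s+s')^b-s^b],\\
\phi_2&=W^{1+\theta}[s^{-\delta}-(s+s')^{-\delta}],\\
\Theta&=(W+W')^{1+\theta}-W^{1+\theta}-W'^{1+\theta}.
\end{align*}
For $s'\le s$, we have $\phi_2\ge(\delta/4)W^{1+\theta}s^{-1-\delta}s'$. Mergers with isolated vertices thus show that one half of $-\phi_2$ contributes at most $-\delta D/8$. It remains to bound three positive contributions. Let $\Lambda\ge1$ be a cutoff, on which the constants $C$ below do not depend.

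The first is that of $\phi_1$ for $s'\le s$, where $\phi_1\le Ws^{b-1}s'$. The other half of $-\phi_2$ cancels it unless $W^\theta<(8/\delta)s^{b+\delta}$. In that case $W\le Cs^{1+b}$ by Eq.~(\ref{par}), and
\[
\phi_1Q(ss')\le Cs^bs'^{\,1-b}\le C(ss')^b .
\]
The contribution is at most $C$.

The second is that of $\phi_1$ for $s'>s$, where $\phi_1\le Ws'^b$. It is at most $C\av{Ws^{-b}F(s)}$. If $W^\theta\ge\Lambda s^{1/2}$, Eq.~(\ref{QF}) gives
\[
Ws^{-b}F(s)\le2\Lambda^{-1}W^{1+\theta}s^{-1-\delta}Q(s).
\]
Otherwise $W\le\Lambda^3s^{3/2}$, and $Ws^{-b}F(s)\le K\Lambda^3s^{3/2-2b}\le K\Lambda^3s^b$. The contribution is at most $CD/\Lambda+C\Lambda^3$.

The third is that of $\Theta$. For $W'\le W$, we have $\Theta\le2W^\theta W'$, and so in general $\Theta\le2(WW')^{(1+\theta)/2}$. Since $b(1-2\eta)\ge(1+\delta)/2$,
\[
Q(ss')\le Q(ss')^{1-2\eta}Q(s)^\eta Q(s')^\eta\le C\psi(s)\psi(s'),
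\]
where $\psi(s)=s^{-(1+\delta)/2}Q(s)^\eta\le1$. The contribution is therefore at most $CR_\theta^2$, with $R_\theta=\av{W^{(1+\theta)/2}\psi(s)}$. For the larger exponent $\theta'$, the Cauchy-Schwarz and H\"older inequalities give
\begin{align}
R_{\theta'}^2&\le D\,\av{W^{\eta\theta}Q(s)^{2\eta-1}}\nonumber\\
&\le D\,\av{W^\theta}^\eta\av{Q(s)^{-\omega}}^{1-\eta}\le CD, \label{R}
\end{align}
where $\omega=(1-2\eta)/(1-\eta)<1$. The last step uses Eq.~(\ref{QF}) and $\pi(F(s)\le z)\le z$, which implies $\av{F(s)^{-\omega}}\le1/(1-\omega)$. Splitting at $W=\Lambda$ gives $R_\theta\le\Lambda+\Lambda^{-\eta\theta/2}R_{\theta'}$. The contribution is thus at most $C\Lambda^2+C\Lambda^{-\eta\theta}D$. Taking $\Lambda$ large proves Eq.~(\ref{lyap}).

To pass from the drift to the process, let $p_0=\min(p_*,1/2C_0)$, and stop at $p_0$ or when $\Phi$ first exceeds $K$. Since $\Phi\ge0$, Eq.~(\ref{lyap}) shows that $\int D\,dp$ has bounded expectation. The drift of $\av{W^{\theta'}}$ is at most $CR_{\theta'}^2\le CD$, by the estimate just used for $\Theta$ and by Eq.~(\ref{R}). The drift of $N^{-1}\sum_\cC s^2$ is at most $8\av{ss'Q(ss')}\le C\av{s^{1-b}}^2\le C$. Both observables are nondecreasing and have bounded expectation at the stopping time. So whp, up to that time, every component satisfies
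\begin{equation}
W^{1+\theta'}\le N\ln N,\qquad s^2\le N\ln N . \label{max}
\end{equation}
We stop also if Eq.~(\ref{max}) fails. By Eq.~(\ref{par}), the nondecreasing observables $\av{s^b}$, $\av{W^\theta}$, and $\av{W^\theta(1-s^{-\delta})}$ then have jumps $o(1)$, and they are bounded by $K+o(1)$. As $\Phi$ is a linear combination of them, Eq.~(\ref{mart}) gives $\Phi\le\Phi(0)+C_0p_0+o(1)<K$ whp. Hence the process reaches $p_0$ with Eq.~(\ref{max}) intact, and (ii) follows.

To determine the order of the PT, we adapt the proof of Theorem~2 of Ref.~\cite{rw}, grouping components by weight instead of size. Fix $0<\epsilon<1$ and $B=8\epsilon^{-5}$. Put $x_j=x_0B^j$, where $c_2x_0^{-a}=\epsilon$, and take an integer $k>e^{4B\epsilon}/\epsilon$. We claim that whp
\begin{equation}
T(x_k)\le g+4\epsilon\qquad\text{for all }p\le\bar p . \label{uniq}
\end{equation}
Suppose that this fails at time $p$, and let $x=x_j$ with $j<k$. Initially $T(x)\le\epsilon$, and one step raises it by less than $2x/N$. So the time $p_j=p-\epsilon/2x$ is positive, and at that time $T(x)>g(p)+3\epsilon$. At the same time, $T(Bx)\le g(p)+\epsilon$. Otherwise Eq.~(\ref{force}), with $A=\{W\ge Bx\}$ and $n=N/Bx$, would produce a component of mass above $g(p)$ within time $\epsilon/4x+o(1)$. Its failure probability is exponentially small, so it applies at all starting steps simultaneously.

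The window $x\le W<Bx$ thus has mass $m>2\epsilon$ at time $p_j$. A component merges with probability at most $8W/N$ per step, so $\dot m\ge-8Bxm$. Equation~(\ref{mart}), applied to $m=T(x)-T(Bx)$, and Gr\"onwall's inequality give $m\ge\epsilon e^{-4B\epsilon}$ at time $p$. The $k$ disjoint windows then have total mass above one, a contradiction.

By Eq.~(\ref{uniq}) and $w_i\ge w_0$, the components with $W\ge x_k$ contain at most $N(G+4\epsilon/w_0)$ vertices. One step adds at most $2x_k/w_0$ vertices to them, and any other component has at most $x_k/w_0$ vertices. Therefore
\[
G(p+\xi)\le G(p)+(4\epsilon+2x_k\xi)/w_0+o(1),
\]
which proves (iii). In particular, the passage from $G=N^{-1/2}$ to $G=0.3$ takes a number of steps proportional to $N$. The $N^{0.8}$ law seen in Ref.~\cite{cho} cannot persist asymptotically.

Finally, we prove Eq.~(\ref{S}) at the marginal point $a=1/3$. The rough count is inconclusive here. It misses the fact that an edge between two equal hubs also beats many rivals that join one larger and one smaller hub.

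Fix $0<p_1\le p_*/2$, and take $K\ge c_2$ with $K^3\ge16/p_1$. Put $\rho=c_1/2K$ and $x_u=\rho^{-3u}$. Let $U$ be a large integer, fixed before $N\to\infty$. Let $I$ be an integer interval from $U/1000+O(J)$ to $20U+O(J)$, tiled by blocks of length $J=\lfloor\sqrt U/20\rfloor$. Suppose that at time $p_1$, we have $T(x_u)>K\rho^u$ for some $u\in I\cup(I+1)$. Then Eq.~(\ref{seed}) gives Eq.~(\ref{S}) at time $2p_1$. It suffices to rule out, whp, the alternative that $T(x_u)\le K\rho^u$ for all these $u$ and all $p\le p_1$.

Under this alternative, the class $x_u\le W<x_{u+1}$ has mass at least $c_1\rho^u/2$. Let $\rho^{-\ell(u)}$ be a median of $s$ in this class with respect to $\pi$. Since $s\le W/w_0$, we have $\ell(u)\le4u$ for large $U$. Call a component heavy if $W\ge x_u$. Heavy components are born at time zero or from two lighter ones. Each birth adds at least $x_u/N$ to $T(x_u)$, so there are at most $KN\rho^{4u}$ births. This has two consequences.

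First, there are at most $KN\rho^{4u}$ mergers of two heavy components. Consider candidates with both ends in the lower half of class $u$, ordered by size, and rivals joining the upper halves of classes $v$ and $v'$. They show that such a merger has probability at least $c\rho^{4u}\Gamma(u)-o(1)$ per step, where
\[
\Gamma(u)=\sum_{v,v'\in I}\rho^{\,v+v'-2u}\,\one_{\ell(v)+\ell(v')\ge2\ell(u)} .
\]
The $o(1)$ accounts for pairs within one component. By Eq.~(\ref{mart}), $\int_0^{p_1}\Gamma(u)\,dp\le C$ whp, with $C$ independent of $u$ and $U$.

Second, put $y=\lfloor\rho^{-u}\rfloor$ and consider the sum of $\max(y+1-s,0)$ over heavy components. It rises only at births, by at most $y$ each time. It falls by at least one whenever a heavy component with $s\le y$ merges. So there are at most $KN\rho^{3u}$ such mergers. While $\ell(u)<u$, both candidates join such a component to an isolated vertex with probability at least $c\rho^{2u}$. The total time with $\ell(u)<u$ is therefore whp at most $C\rho^u$. For large $U$, these times sum to less than $p_1/2$. Hence there is a time at which
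\begin{equation}
u\le\ell(u)\le4u\ \ (u\in I),\qquad\sum_{u\in I}\Gamma(u)\le C_1U, \label{comb}
\end{equation}
with $C_1$ independent of $U$.

We show that no function $\ell$ satisfies Eq.~(\ref{comb}) when $U$ is large. For $1\le\alpha\le2$, put
\[
h_\alpha(v)=\ell(v)-\alpha U\ln(v/U).
\]
In each block, take the $\lceil J/10\rceil$th smallest value of $h_\alpha$. Let $q_\alpha$ be the least of these values, attained in a block $\mathcal B_\alpha$. Call $v$ high if $h_\alpha(v)\ge q_\alpha$, and low if $h_\alpha(v)\le q_\alpha$. Every block has fewer than $J/10$ points that are not high, and $\mathcal B_\alpha$ has at least $J/10$ low points. The block containing $U$ shows that $q_\alpha\le5U$. On the other hand, $h_\alpha(v)>5U$ for $v\le U/400$ and for $v\ge12U$. So all low points lie between these two values.

Let $u$ be low, and consider the pairs $(v,v')=(u+j,u-j+1)$ with $1\le j\le J$. They are disjoint and meet at most three blocks, so at least $J/2$ of them consist of two high points. Since $j^2\le u$, we have $vv'\ge u^2$. For each of these high pairs,
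\[
\ell(v)+\ell(v')-2\ell(u)\ge\alpha U\ln(vv'/u^2)\ge0 .
\]
Thus $\Gamma(u)\ge\rho J/2$, and the sum of $\Gamma$ over $\mathcal B_\alpha$ is at least $\rho J^2/20\ge cU$. By Eq.~(\ref{comb}), at most $n$ different blocks occur as $\mathcal B_\alpha$, where $n$ is independent of $U$.

Among the values $\alpha=1+i/n$ with $0\le i\le n$, two values $\alpha_1<\alpha_2$ therefore share a block. Let $u$ be a point of this block that is low for $\alpha_1$. On the block, $h_{\alpha_2}-h_{\alpha_1}$ varies by $O(J)$, so $h_{\alpha_2}(u)\le q_{\alpha_2}+O(J)$. For a small constant $z>0$, choose $v=(1+z)u+O(J)$ high for $\alpha_2$, and $v'=(1-z-z^2)u+O(J)$ high for $\alpha_1$. Then
\begin{align*}
&\ell(v)+\ell(v')-2\ell(u)\\
&\quad\ge U[\alpha_2\ln(1+z)+\alpha_1\ln(1-z-z^2)]-O(J)\\
&\quad\ge U[z/n-O(z^2)]-O(J).
\end{align*}
This is positive if $z$ is small in terms of $n$ and $U$ is then large. The single pair $(v,v')$ gives $\Gamma(u)\ge\rho^{-z^2u+O(J)}$, which is exponentially large in $U$. This contradicts Eq.~(\ref{comb}). Equation~(\ref{S}) therefore holds at $\lambda=7/3$, and (i) is complete.

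In summary, we have shown that the PR produces a positive percolation threshold in CL networks exactly when $\lambda>7/3$, and that the PT is continuous on both sides of this value. For $\lambda\le7/3$, the giant component promotes mergers among the hubs, which leads to $\beta=1/(5-2\lambda)$. At $\lambda=2.2$ this gives $5/3$, while the ratio of the two finite-size exponents measured in Ref.~\cite{cho} is $0.23(1)/0.15(1)\approx1.5$. The values of $p_c$ and $\beta$ for $\lambda>7/3$ remain open, as does the corresponding problem for the configuration model.

\end{document}
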